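\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\pD}{\partial\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{\tilde\phi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Foliations without growth conditions]{Complex interpolation and foliations without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson, Cordero-Erausquin, Klartag and Rubinstein interpolated convex functions with two-sided power growth, and obtained a foliation by holomorphic discs in the strictly convex case. We prove that a foliation exists with no assumption on the data. The interpolation can be realized by extremal discs under a one-sided Szeg\H{o} condition, which is also necessary for nondegenerate circled data. It follows that polynomial hulls with convex fibers in $\C^n$ are disjoint unions of holomorphic graphs over the disc. We also find the threshold, in the exponential scale, for the duality theorem.
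\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background on extremal discs}

Does the complex interpolation of convex functions always come with a foliation by holomorphic discs? How fast must the functions grow for these discs to solve an extremal problem? We will see that the answer to the first question is yes, and that the second is governed by Szeg\H{o}'s condition.

\medskip
Let $\D$ be the unit disc, $\sigma$ the uniform probability measure on $\pD$, and $P(t,s)=(1-|t|^2)/|s-t|^2$. We write $P[h]$ for the Poisson integral of a function or a measure on $\pD$, with $P[h]=+\infty$ if the positive part of the function $h$ is not integrable. The Hardy and Smirnov classes of $\C^n$-valued maps are $\vec H^p$ and $\vec N^+$. Their elements are identified with their radial limits. We use freely Smirnov's theorem that $N^+\cap L^p=H^p$; see \cite{G} for this and the other standard facts on these classes. We set $z\cdot w=\sum z_jw_j$ and $\varphi^*(z)=\sup_w\{\Re(z\cdot w)-\varphi(w)\}$. For functions on $\pD\times\C^n$ or $\D\times\C^n$, a subscript denotes a fiber, and the Legendre transform is taken fiberwise.

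\medskip
Extremal discs for families of $\C$-norms go back to Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW}, whose theory already uses the Smirnov class and logarithmically integrable bounds. The Hermitian case is the factorization theorem of Wiener and Masani \cite{WM}. Without circular symmetry, the basic result is the theorem of Alexander--Wermer \cite{AW} and Slodkowski \cite{S86}. If $K\subset\pD\times\C^n$ is compact with convex fibers $K_s$, then the part of its polynomial hull $\hat K$ over $\D$ is the union of the graphs of all $F\in\vec H^\infty$ with $F(s)\in K_s$ a.e. Duality for such hulls is studied in \cite{S90}. For general fibers the theorem is false \cite{W}.

Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR} proved a functional version. They consider convex functions $\phi_s$, $s\in\pD$, such that
\begin{equation}\label{growth}
c|w|^p-A\le\phi_s(w)\le C|w|^p+A
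\end{equation}
for some $p\in(1,\infty]$. When $p=\infty$, each power stands for a function that vanishes on a closed ball about the origin and is $+\infty$ elsewhere. Their main theorem states that through each point where the interpolant $\tphi$ is finite there passes a disc $F\in\vec H^p$ with $\tphi(t,F(t))=P[\phi(s,F(s))](t)$. They show that these discs are disjoint when the $\phi_s$ are strictly convex. For $p<\infty$ they also prove that interpolation commutes with the Legendre transform and has the right boundary values.

\medskip
The Hahn--Banach argument of \cite{BCKR} takes place in the Lebesgue spaces dictated by \eqref{growth}, and it does not cover the norms themselves ($p=1$). We are not aware of a later removal of these hypotheses. Yang and You \cite{YY} recently used the Legendre transform to construct local foliations for $C^2$ solutions of the homogeneous complex Monge--Amp\`ere equation (HCMA) in $\C^2$. On the other hand, Ross and Witt Nystr\"om \cite{RWN} showed that over $\D$, with fiber $\mathbb P^1$ and smooth data, global harmonic discs need not even be dense.

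Our proofs use a few older devices. Rational multipliers that are positive on the circle appear in de Leeuw--Rudin \cite{dLR} and in Lempert's theory of stationary discs \cite{L}. Zaj\c{a}c \cite{Z} used boundary measures in place of boundary values to describe geodesics of convex tubes. The multiplier of Lemma~\ref{peak} is of the kind used in the Mooney--Havin theorem \cite[Ch.~V]{G}. Lemma~\ref{tail} is a one-sided variant of results of Aleksandrov \cite{A} and Sodin \cite{So}.

\section{Main results}

Let $p\in[1,\infty]$, let $q$ be the conjugate exponent, and let $\phi$ be an extended real-valued function on $\pD\times\C^n$. A pair $(g,b)\in\vec H^q\times L^1(\pD,\R)$ is \emph{admissible} if
\begin{equation}\label{adm}
\Re(g(s)\cdot w)-b(s)\le\phi(s,w)\qquad\text{for a.e. $s$ and all }w.
\end{equation}
The interpolant of \cite{BCKR} is
$$\tphi^{(p)}=\sup_{(g,b)\text{ admissible}}L_{g,b},\qquad L_{g,b}(t,w)=\Re(g(t)\cdot w)-P[b](t).$$

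A \emph{harmonic disc} of a function $u$ on $\D\times\C^n$ is a holomorphic map $F:\D\to\C^n$ such that $u(t,F(t))$ is finite and harmonic. As in \cite{BCKR}, a \emph{foliation} is a family of harmonic discs such that each point where $u$ is finite lies on the graph of exactly one of them. We call it \emph{Borel} if the leaf $F_w$ with $F_w(0)=w$ is a Borel function of $w$, for the topology of locally uniform convergence.

\begin{mainthm}[``foliation'']\label{thm1}
For every $p\in[1,\infty]$ and every $\phi$, the function $\tphi^{(p)}$ admits a Borel foliation.
\end{mainthm}

No growth or strict convexity is assumed. Convexity and measurability are not needed either, since $\tphi^{(p)}$ sees only the affine minorants of $\phi$.

The Poisson formula of \cite{BCKR} cannot hold in this generality. For $\phi(s,w)=\exp\Re(\bar sw)$ on $\pD\times\C$, the discs $w_0-k(t-t_0)$ with $k\to\infty$ show, by \eqref{easy} below, that $\tphi^{(p)}\equiv0$, although $\phi>0$. We now give a condition under which the formula does hold.

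Call $\phi$ a \emph{convex family} if it is measurable for the product of the Lebesgue and Borel $\sigma$-algebras, and each $\phi_s:\C^n\to\R\cup\{+\infty\}$ is convex, lower semicontinuous and not identically $+\infty$. Then $\phi^*$ is a convex family and $\phi^{**}=\phi$, see \cite[Ch.~11 and 14]{RW}. Put
$$\check\phi^{(p)}(t,w)=\inf\big\{P[\phi(s,f(s))](t)\,:\,f\in\vec H^p,\ f(t)=w\big\},$$
and define $[\phi](t,w)$ by the same infimum over $f\in\vec N^+$. The definitions, together with the inclusion $H^p\cdot H^q\subset H^1$, give
\begin{equation}\label{easy}
\tphi^{(p)}\le\check\phi^{(p)}\qquad\text{and}\qquad\tphi^{(p)}=\big(\check\psi^{(q)}\big)^*\quad\text{for }\psi=\phi^*.
\end{equation}
We say that $\phi$ satisfies the \emph{Szeg\H{o} condition} if
\begin{equation}\tag{S}\label{S}
\phi_s(w)\ge\rho(s)|w|-a(s),\qquad\text{where }\rho>0\text{ and }\log\rho,\ a\in L^1(\pD).
\end{equation}
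Equivalently, $\phi_s^*(z)\le a(s)$ for $|z|\le\rho(s)$.

\begin{mainthm}[``extremal discs'']\label{thm2}
Let $\phi$ be a convex family satisfying \eqref{S}. Then $[\phi]$ admits a Borel foliation. Every harmonic disc $F$ of $[\phi]$ belongs to $\vec N^+$ and satisfies
\begin{equation}\label{poisson}
[\phi](t,F(t))=P[\phi(s,F(s))](t)\qquad(t\in\D).
\end{equation}
If $O$ is an outer function with $|O|=\rho$ on $\pD$, then
\begin{equation}\label{dualformula}
[\phi](t,w)=\sup_{g\in O\vec H^\infty}\big\{\Re(g(t)\cdot w)-P[\phi^*(s,g(s))](t)\big\}.
\end{equation}
If $\phi_s(w)\ge c|w|^p-a(s)$ for some $p\in[1,\infty]$, $c>0$ and $a\in L^1$, then \eqref{S} holds, $[\phi]=\tphi^{(p)}=\check\phi^{(p)}$, and the harmonic discs belong to $\vec H^p$.
\end{mainthm}

The last assertion contains the main theorem of \cite{BCKR}, now with $p=1$ included, with no upper bound on $\phi$, and with disjoint discs. In Section~\ref{sec_inf} we extend the foliation by extremal discs to the dual of any separable Banach space.

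For the next statement, let $\hat\phi$ be the Perron--Bremermann envelope as defined in \cite{BCKR}. It is the supremum of the plurisubharmonic functions $\psi$ on $\D\times\C^n$ such that $\psi(t,w)\le\mu(w):=\sup_s\phi(s,w)$ and $\limsup_{r\to1,\,w'\to w}\psi(rs,w')\le\phi(s,w)$ for a.e. $s$ and all $w$.

\begin{maincor}[``hulls are foliated'']\label{cor3}
\leavevmode
\begin{enumerate}
\item[(i)] Let $K\subset\pD\times\C^n$ be compact, with nonempty convex fibers. Then $\hat K\cap(\D\times\C^n)$ is a disjoint union of graphs of maps $F\in\vec H^\infty$ with $F(s)\in K_s$ a.e.
\item[(ii)] Let $\phi$ be a locally bounded convex family. Then $\hat\phi=\tphi^{(\infty)}=\check\phi^{(\infty)}$. Unless $\hat\phi\equiv-\infty$, this function is continuous and plurisubharmonic, and all of $\D\times\C^n$ is foliated by its harmonic discs.
\end{enumerate}
\end{maincor}

Thus the envelope solution of the HCMA has a global foliation for arbitrary locally bounded convex data. Part (i) says that the fibers of the hull move by a holomorphic motion. For $n=1$, results of this kind go back to Slodkowski \cite{S91}.

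\medskip
For duality, what matters is not growth but the distance from circular symmetry. We say that $\phi$ has \emph{distortion at most $\kappa$}, where $\kappa:\pD\to[1,\infty)$ is measurable, if for some $a\in L^1$,
$$\phi_s(\lambda w)\le\phi_s(w)+a(s)\qquad\text{whenever }\lambda\in\C,\ |\lambda|=1/\kappa(s).$$

\begin{mainthm}[``duality'']\label{thm4}
Let $\phi$ be a convex family such that $\phi$ and $\phi^*$ satisfy \eqref{S}. If $\phi$ has distortion at most $\kappa$, and $e^{\eps\kappa}\in L^1$ for some $\eps>0$, then $[\phi^*]=[\phi]^*$.
\end{mainthm}

\begin{prop}[``boundary values'']\label{prop5}
Let $\phi$ be a convex family such that $\phi$ and $\phi^*$ satisfy \eqref{S}. Then for a.e. $s$ we have $[\phi]_{rs}\to\phi_s$ as $r\to1^-$, locally uniformly off the boundary of $\{\phi_s<\infty\}$.
\end{prop}

Data satisfying \eqref{growth} have bounded distortion. So both statements hold in the whole range $1\le p\le\infty$, whereas \cite{BCKR} has $1<p<\infty$. Our last result shows the limits of these theorems.

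\begin{prop}[``sharpness'']\label{prop6}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\phi$ be a convex family with $\phi_s(e^{i\theta}w)=\phi_s(w)>0=\phi_s(0)$ for $w\ne0$ and $\theta\in\R$, and suppose that $\phi^*$ satisfies \eqref{S}. Then the infimum defining $[\phi](0,w)$ is attained whenever it is finite if and only if $\phi$ satisfies \eqref{S}.
\item[(ii)] There is a continuous convex family on $\C^2$, satisfying \eqref{growth} with $p=2$, for which no foliation has $w\mapsto F_w$ continuous.
\item[(iii)] There is a family of positive definite real quadratic forms on $\C$ such that $\phi$ and $\phi^*$ satisfy \eqref{S}, and the distortion is at most $\kappa$ with $\exp(\kappa^\alpha)\in L^1$ for all $\alpha<1$, but $[\phi^*]\ne[\phi]^*$.
\end{enumerate}
\end{prop}

For $n=1$ every foliation is continuous, by the $\lambda$-lemma \cite{MSS}. We do not characterize the non-circled families that have extremal discs.

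\section{Existence of foliations}\label{sec_fol}

In this section we prove Theorem~\ref{thm1}. Fix $p$ and write $\tphi=\tphi^{(p)}$. We may assume that an admissible pair exists, since otherwise $\tphi\equiv-\infty$. The pairs $(g,P[b])$ form a separable metrizable space under locally uniform convergence. Hence $\tphi=\sup_{j\ge0}L_j$ for a sequence $L_j=L_{g_j,b_j}$ given by admissible pairs. We first produce discs that are almost extremal for finitely many of the $L_j$.

\begin{lemma}\label{minimax}
Suppose that $\tphi(t_0,w_0)<\infty$, and let $k\ge1$. There are $f_k\in\vec H^\infty$ and a harmonic function $h_k$ on $\D$ such that
\begin{equation}\label{approx}
f_k(t_0)=w_0,\qquad h_k(t_0)\le\tphi(t_0,w_0)+\tfrac1k,\qquad L_j(\cdot,f_k)\le h_k\quad(0\le j\le k).
\end{equation}
\end{lemma}

\begin{proof}
By M\"obius invariance we may take $t_0=0$. Let $Y=\{f\in\vec H^\infty:f(0)=w_0\}$. Let $\Delta$ be the weak-$*$ compact convex set of all $(\lambda_0,\dots,\lambda_k)\in(L^\infty)^{k+1}$ with $\lambda_j\ge0$ and $\sum\lambda_j=1$. The function
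$$J(f,\lambda)=\int_{\pD}\sum_{j=0}^k\lambda_j\big(\Re(g_j\cdot f)-b_j\big)\,d\sigma$$
is affine in each variable and weak-$*$ continuous in $\lambda$. Under these conditions the Kneser--Fan minimax theorem \cite{Si} gives $\inf_Y\max_\Delta J=\sup_\Delta\inf_YJ$.

Fix $\lambda$. The functions $g=\sum\lambda_jg_j\in L^q$ and $b=\sum\lambda_jb_j\in L^1$ satisfy \eqref{adm}. If $g$ has a nonzero Fourier coefficient of index $-m<0$, the discs $w_0+t^mv$ show that $\inf_YJ(\cdot,\lambda)=-\infty$. Otherwise $(g,b)$ is admissible, and $J(f,\lambda)=L_{g,b}(0,w_0)\le\tphi(0,w_0)$ for all $f\in Y$.

Hence some $f_k\in Y$ has $\max_\Delta J(f_k,\cdot)\le\tphi(0,w_0)+1/k$. This maximum equals $h_k(0)$, where
$$h_k=P\Big[\max_{j\le k}\big(\Re(g_j\cdot f_k)-b_j\big)\Big].$$
Since $g_j\cdot f_k\in H^1$, we have $L_j(\cdot,f_k)=P[\Re(g_j\cdot f_k)-b_j]\le h_k$.
\end{proof}

Theorem~\ref{thm1} follows at once from Lemma~\ref{minimax} and the next lemma, in which the boundary data no longer appear.

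\begin{lemma}\label{central}
Let $L_j(t,w)=\Re(g_j(t)\cdot w)-\beta_j(t)$ for $j\ge0$, where $g_j:\D\to\C^n$ is holomorphic and $\beta_j$ is harmonic. Let $u=\sup_jL_j$. Suppose that whenever $u(t_0,w_0)<\infty$ and $k\ge1$, there are a holomorphic $f_k$ and a harmonic $h_k$ satisfying \eqref{approx} with $u$ in place of $\tphi$. Then $u$ admits a Borel foliation.
\end{lemma}

We obtain harmonic discs by compactness, and choose one through each point by a lexicographic rule. The main point is that the choice does not change as the point moves along the disc.

\begin{proof}
\emph{Step 1: removing the degenerate directions.} Subtracting $L_0$ from all the $L_j$ affects neither the hypothesis nor the conclusion, so assume $L_0=0$.

Suppose that the $g_j$ have rank less than $n$ over the field of meromorphic functions. Then there is a holomorphic $v\not\equiv0$ with $g_j\cdot v\equiv0$ for all $j$. After dividing by a suitable scalar function, $v$ has no zeros. Holomorphic vector bundles on $\D$ are trivial and their subbundles are complemented, so $v$ is the last column of a holomorphic map $M:\D\to GL_n(\C)$. In the coordinates $M(t)^{-1}w$, no $L_j$ depends on the last coordinate. The hypothesis then holds in the remaining $n-1$ variables, and a Borel foliation in those variables extends by keeping the last coordinate constant.

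Repeating this, we may assume that some $n$ of the $g_j$ have a determinant $d\not\equiv0$. (If $n=0$, put $d=1$.)

\medskip
\emph{Step 2: compactness.} Let $f_k$ be holomorphic and $h_k$ harmonic, with $L_j(\cdot,f_k)\le h_k$ for $j\le k$, and with $(f_k(t_0),h_k(t_0))$ bounded. We claim that a subsequence converges locally uniformly.

Fix $j$. For $k\ge j$, the harmonic functions $h_k$ and $h_k-L_j(\cdot,f_k)$ are nonnegative and bounded at $t_0$. By Harnack's inequality they are locally uniformly bounded. So are the functions $\Re(g_j\cdot f_k)$, and hence the functions $g_j\cdot f_k$, as these are bounded at $t_0$. By Cramer's rule the maps $df_k$ are locally uniformly bounded. The maximum principle, applied on circles $|t|=r$ that avoid the zeros of $d$, gives the same for $f_k$. Montel's theorem proves the claim.

Any limit belongs to the set $\cC$ of pairs $(F,h)$, with $F$ holomorphic and $h$ harmonic, such that $u(\cdot,F)\le h$. For $u(t_0,w_0)<\infty$ put
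$$\cC(t_0,w_0)=\{(F,h)\in\cC\,:\,F(t_0)=w_0,\ h(t_0)=u(t_0,w_0)\}.$$
This set is compact by the claim, and it is nonempty by the claim and the hypothesis. If $(F,h)$ belongs to it, Harnack's inequality gives, for all $j$,
$$0\le h(t)-L_j(t,F(t))\le C_{t,t_0}\big(u(t_0,w_0)-L_j(t_0,w_0)\big).$$
Taking the infimum over $j$, we get $h=u(\cdot,F)$, as in \cite[Lemma 3.2]{BCKR}. Thus $F$ is a harmonic disc, and
\begin{equation}\label{allt}
(F,h)\in\cC(t,F(t))\qquad\text{for every }t\in\D.
\end{equation}

\medskip
\emph{Step 3: selection.} For $x=(F,h)\in\cC$, let $\nu_j(x)$ be the positive measure on $\pD$ with $P[\nu_j(x)]=h-L_j(\cdot,F)$. It depends weak-$*$ continuously on $x$. Fix a dense sequence $(e_m)$ in $C(\pD,\R)$, and list the numbers
$$\int_{\pD}e_m(s)\,P(t,s)\,d\nu_j(x)(s)\qquad(j,m\ge0)$$
as a sequence $\Lambda_t(x)\in\R^{\mathbb N}$, in an order independent of $t$ and $x$.

This sequence determines all the $\nu_j(x)$, hence $h$ and all the $\Re(g_j\cdot F)$. Together with $F(t)$ it determines the $g_j\cdot F$, and therefore $F$. So $\Lambda_t$ is injective on $\cC(t,w)$. Minimizing its coordinates one after another gives a decreasing sequence of nonempty compact sets. Their intersection is the unique $x_{t,w}\in\cC(t,w)$ at which $\Lambda_t$ is lexicographically smallest.

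To check measurability, consider the map sending $x\in\cC$ to $F(0)$, $h(0)$ and the first $i$ coordinates of $\Lambda_0(x)$. It is proper by Step 2. So the minimum of the next coordinate over its fibers is a lower semicontinuous function on the target. By induction, every coordinate of $\Lambda_0(x_{0,w})$ is Borel in $w$. The map $x\mapsto(F(0),\Lambda_0(x))$ is a continuous injection of the $\sigma$-compact space $\cC$, so its inverse is Borel. Hence $w\mapsto x_{0,w}$ is Borel.

\medskip
\emph{Step 4: change of base point.} Let $x=(F,h)=x_{t_0,w_0}$, let $t_1\ne t_0$, and let $x'=(F',h')=x_{t_1,F(t_1)}$. We show that $x'=x$. Two selected discs that meet must then coincide, which will finish the proof.

The rational function
$$R(t)=\frac{1-|t_1|^2}{1-|t_0|^2}\cdot\frac{(t-t_0)(1-\bar t_0t)}{(t-t_1)(1-\bar t_1t)}$$
vanishes at $t_0$, has a simple pole at $t_1$, and equals $P(t_1,s)/P(t_0,s)>0$ at $s\in\pD$. If $Q$ is holomorphic in $\D$, with $Q(t_1)=0$ and $\Re Q=P[\nu]$ for a real measure $\nu$, then
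\begin{equation}\label{mult}
\Re(RQ)=P[R\nu].
\end{equation}
Indeed, put $Q_r(t)=Q(rt)-Q(rt_1)$ for $r<1$. Then $RQ_r$ is holomorphic near $\overline\D$, so $\Re(RQ_r)=P[R\Re Q_r]$. As $r\to1$ we have $(\Re Q_r)\,\sigma\to\nu$ weak-$*$, and \eqref{mult} follows.

By \eqref{allt}, $x$ and $x'$ agree at $t_1$. Let $H$ be holomorphic with $\Re H=h'-h$ and $H(t_1)=0$. Choose $\eps>0$ with $\eps R\le1$ on $\pD$, and define $x''=(F'',h'')$ by
$$F''=F+\eps R\,(F'-F),\qquad h''=h+\eps\Re(RH).$$
Then $F''$ is holomorphic, $h''$ is harmonic, and $x''$ agrees with $x$ at $t_0$. Applying \eqref{mult} to $Q=H-g_j\cdot(F'-F)$ gives
$$h''-L_j(\cdot,F'')=P\big[(1-\eps R)\,\nu_j(x)+\eps R\,\nu_j(x')\big]\ge0.$$
Hence $x''\in\cC(t_0,w_0)$. Since $P(t_0,s)R(s)=P(t_1,s)$, we also get
$$\Lambda_{t_0}(x'')-\Lambda_{t_0}(x)=\eps\big(\Lambda_{t_1}(x')-\Lambda_{t_1}(x)\big).$$
The left side is lexicographically nonnegative, by the choice of $x$. The right side is lexicographically nonpositive, by the choice of $x'$ and \eqref{allt}. So both vanish, and $x'=x$.
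\end{proof}

\section{Extremal discs, equality of hulls and duality}

To prove the Poisson formula we need bounded discs that approach a prescribed value at a prescribed boundary point.

\begin{lemma}\label{peak}
Let $\psi$ be a convex family with $\psi_s(z)\le0$ for $|z|\le1$. Then for a.e. $s\in\pD$ the following holds. Whenever $\psi_s(z)\le\beta<\infty$, there are pairs $(g_r,b_r)\in\vec H^\infty\times L^1$, $0<r<1$, with $\psi(\cdot,g_r)\le b_r$ a.e. on $\pD$ and
$$g_r(rs)\to z,\qquad P[b_r](rs)\to\beta\qquad\text{as }r\to1.$$
\end{lemma}

\begin{proof}
For fixed $s$, the set $A_s$ of points $(z,\beta)$ for which such pairs exist is closed. The epigraph of $\psi_s$ is convex with nonempty interior, so its rational points are dense in it. It therefore suffices to fix $(z,\beta)$ and $\eps\in(0,1)$, and to prove that $(1-\eps)(z,\beta)\in A_s$ for a.e. $s$ in the set $E=\{s:\psi_s(z)\le\beta\}$.

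Choose $\delta>0$ and then $M>0$ so that $\pi\delta|z|/2\le\eps$ and $(1+M)^{-\delta}|z|\le\eps$. Let $v=P[1_{\pD\setminus E}]$. Given $t_0\in\D$, let $V$ be holomorphic with $\Re V=v$ and $V(t_0)=v(t_0)$, and put
$$m=(1+MV)^{-\delta},\qquad g=(1-\eps)mz,\qquad\lambda=(1-\eps)|m|1_E,\qquad b=\lambda\beta.$$
We have $|m|\le1$ and $|\arg m|\le\pi\delta/2$, while $|m|\le(1+M)^{-\delta}$ a.e. on $\pD\setminus E$. Hence $|g-\lambda z|\le\eps\le1-\lambda$ a.e. on $\pD$. Thus $g=\lambda z+(1-\lambda)z'$ with $|z'|\le1$, and convexity gives $\psi(\cdot,g)\le b$.

Now take $t_0=rs$. For a.e. $s\in E$ we have $v(t_0)\to0$, and so $m(t_0)\to1$. Also
$$m(t_0)-v(t_0)\le P[|m|1_E](t_0)\le1.$$
Therefore $(g(t_0),P[b](t_0))\to(1-\eps)(z,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume first that $\phi_s(w)\ge|w|$, and let $u=\tphi^{(1)}$. Any $f\in\vec N^+$ with $\phi(\cdot,f)\in L^1$ lies in $\vec H^1$, so $u\le\check\phi^{(1)}=[\phi]$. Lemma~\ref{peak} applies to $\psi=\phi^*$, and the pairs it provides are admissible. So for a.e. $s$, if $w_r\to w$ and $\phi_s^*(z)\le\beta$, then $\liminf u(rs,w_r)\ge\Re(z\cdot w)-\beta$. Taking the supremum over $(z,\beta)$,
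\begin{equation}\label{liminf}
\liminf_{r\to1}u(rs,w_r)\ge\phi(s,w)\qquad\text{whenever }w_r\to w.
\end{equation}

Let $F$ be a harmonic disc of $u$, and let $h=u(\cdot,F)$. The constant pairs $(z,0)$ with $|z|\le1$ are admissible, so $|F|\le h$ and $F\in\vec H^1$. The nonnegative harmonic function $h$ dominates the Poisson integral of its radial limits. By \eqref{liminf} these limits are at least $\phi(s,F(s))$ a.e. Hence
$$u(t,F(t))\ge P[\phi(s,F(s))](t)\ge[\phi](t,F(t))\ge u(t,F(t)).$$
By Theorem~\ref{thm1}, every point where $u$ is finite lies on such a disc. So $u=[\phi]$ everywhere. This gives the foliation, \eqref{poisson}, and \eqref{dualformula} with $O=1$.

In general, put $\phi'(s,v)=\phi(s,v/O(s))+a(s)$, so that $\phi'(s,v)\ge|v|$. Both $O$ and $1/O$ belong to $N^+$, and therefore
\begin{equation}\label{gauge}
[\phi'](t,O(t)w)=[\phi](t,w)+P[a](t).
\end{equation}
Moreover $(\phi')^*(s,z)=\phi^*(s,O(s)z)-a(s)$. The assertions for $\phi$ thus follow from those for $\phi'$.

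Finally, suppose that $\phi_s(w)\ge c|w|^p-a(s)$. Then \eqref{S} holds with a constant $\rho$, so $[\phi]=\tphi^{(1)}$ by \eqref{dualformula}. Any $f\in\vec N^+$ with $\phi(\cdot,f)\in L^1$ lies in $\vec H^p$. This applies to the harmonic discs, and it also gives
$$[\phi]=\tphi^{(1)}\le\tphi^{(p)}\le\check\phi^{(p)}=[\phi].\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
For (i), apply Theorem~\ref{thm2} with $p=\infty$ to the function that is $0$ on $K$ and $+\infty$ elsewhere. By the Alexander--Wermer--Slodkowski theorem, $\check\phi^{(\infty)}$ is finite exactly on $\hat K\cap(\D\times\C^n)$.

For (ii), we start from the inequalities
$$\tphi^{(\infty)}\le\hat\phi\le\check\phi^{(\infty)}\le\mu,$$
which are proved as in \cite[\S4]{BCKR}. The first holds because each admissible $L_{g,b}$ competes in the definition of $\hat\phi$. For the second, let $\psi$ be a competitor and $f\in\vec H^\infty$. Then $\psi(\cdot,f)$ is subharmonic and bounded above, so Fatou's lemma bounds it by $P[\phi(s,f(s))]$. The third comes from constant discs.

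Since $\phi$ is bounded on $\pD\times\{|w|\le1\}$, we have $\phi_s^*(z)\ge|z|-A$. Theorem~\ref{thm2} for $\phi^*$ with $p=1$, and two applications of \eqref{easy}, give $\tphi^{(\infty)}=(\check\phi^{(\infty)})^{**}$. Each fiber of $\check\phi^{(\infty)}$ is convex and never $+\infty$. It is therefore finite or identically $-\infty$, and in both cases it equals its biconjugate. So the three hulls agree.

If they are not identically $-\infty$, they are the supremum of a nonempty family of pluriharmonic functions that is locally bounded above. Such a supremum is continuous by Harnack's inequality, and hence plurisubharmonic. The foliation is given by Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop5}]
Outer functions have nonzero radial limits a.e., and $P[a](rs)\to a(s)$ a.e. So \eqref{liminf} and \eqref{gauge} show that, for a.e. $s$, $\liminf[\phi](rs,w_r)\ge\phi(s,w)$ whenever $w_r\to w$.

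Let $O_1$ and $a_1$ come from condition \eqref{S} for $\phi^*$, and apply Lemma~\ref{peak} to $\psi_s(v)=\phi_s(O_1(s)v)-a_1(s)$. For a.e. $s$ and any $w$ with $\phi(s,w)<\infty$, we obtain discs $f_r=O_1g_r\in\vec N^+$ with $f_r(rs)\to w$ and
$$[\phi](rs,f_r(rs))\le P[b_r+a_1](rs)\longrightarrow\phi(s,w).$$
Thus $[\phi]_{rs}$ epi-converges to $\phi_s$. For convex functions, when the domain of the limit has nonempty interior, epi-convergence implies uniform convergence on compact sets that avoid the boundary of that domain \cite[Theorem 7.17]{RW}.
\end{proof}

For duality we must pair two discs whose product need not lie in $H^1$.

\begin{lemma}\label{tail}
Let $h\in N^+$ with $|h|/\log(e+|h|)\in L^1(\pD)$. If $\Re h\le\beta$ a.e. on $\pD$, where $\beta\in L^1$, then $\Re h\le P[\beta]$ in $\D$.
\end{lemma}

\begin{proof}
By M\"obius invariance it suffices to prove the inequality at $0$. Let $\lambda>0$. We use Jensen's inequality for $1+h/\lambda\in N^+$, and the bound $\log(1+y+x)\le\log(1+y)+x/(1+y)$ with $y=|h|^2/\lambda^2$ and $x=2\Re h/\lambda$. This gives
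$$\lambda\log\Big|1+\frac{h(0)}\lambda\Big|\le\int_{\pD}\frac{\beta\,d\sigma}{1+|h|^2/\lambda^2}+\frac{I(\lambda)}2,\qquad I(\lambda)=\lambda\int_{\pD}\log\Big(1+\frac{|h|^2}{\lambda^2}\Big)d\sigma.$$
As $\lambda\to\infty$, the left side tends to $\Re h(0)$ and the first integral tends to $\int\beta\,d\sigma$. It remains to show that $\liminf I(\lambda)=0$.

For $x\ge0$ we have $\int_0^\infty\log(1+x^2/\lambda^2)\,d\lambda=\pi x$. Splitting the range of integration at $\lambda=\sqrt x$ when $x\ge e^2$, we deduce
$$\int_e^\infty\log\Big(1+\frac{x^2}{\lambda^2}\Big)\frac{d\lambda}{\log\lambda}\le C\Big(1+\frac x{\log(e+x)}\Big).$$
By Fubini's theorem, $\int_e^\infty I(\lambda)\,\frac{d\lambda}{\lambda\log\lambda}<\infty$. Since $\int_e^\infty\frac{d\lambda}{\lambda\log\lambda}=\infty$, we get $\liminf I(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Formula \eqref{dualformula} for $\phi^*$, together with the definition of $[\phi]$, gives
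\begin{equation}\label{half}
[\phi^*]\le[\phi]^*.
\end{equation}
For the converse, let $f,g\in\vec N^+$ be such that $\beta=\phi(\cdot,f)+\phi^*(\cdot,g)$ is integrable. We must show that $h=f\cdot g$ satisfies $\Re h\le P[\beta]$ in $\D$. On $\pD$ we have $\Re h\le\beta$, and also
$$\frac{|h|}\kappa=\sup_{|\lambda|=1/\kappa}\Re(\lambda f\cdot g)\le\beta+a.$$
Distinguishing the cases $|h|\le e^{\eps\kappa}$ and $|h|>e^{\eps\kappa}$, we obtain
$$\frac{|h|}{\log(e+|h|)}\le e^{\eps\kappa}+\frac{\beta+a}\eps\in L^1.$$
So Lemma~\ref{tail} applies.
\end{proof}

\section{Sharpness of the hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop6}]
(i) Sufficiency is part of Theorem~\ref{thm2}. Conversely, suppose that the finite infima are attained. Then the convex function $u=[\phi]_0$ satisfies $u(w)>0=u(0)$ for $w\ne0$. It is finite near $0$, as the discs $O_1v$ with $|v|\le1$ show, where $O_1$ comes from \eqref{S} for $\phi^*$. Hence $u$ has a positive minimum on a small sphere, and by convexity $u^*$ is finite near $0$.

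Inequality \eqref{half} used only condition \eqref{S} for $\phi^*$, so $[\phi^*]_0$ is finite near $0$ as well. We can therefore find $g_1,\dots,g_n\in\vec N^+$ with $\phi^*(\cdot,g_j)\in L^1$ and with $g_1(0),\dots,g_n(0)$ linearly independent. Let $G$ be the matrix with these rows. By circular symmetry,
$$|G(s)w|\le\sum_j|g_j(s)\cdot w|\le n\phi_s(w)+\sum_j\phi^*_s(g_j(s)).$$
The entries of $G$ lie in $N^+$ and $\det G\not\equiv0$, so $\log^+\|G^{-1}\|\in L^1$. Thus \eqref{S} holds with $\rho=\min\{1,1/(n\|G^{-1}\|)\}$.

\medskip
(ii) Write $\tau=\Re s$, and define for $(x,y)\in\R^2$
$$\eta_s(x,y)=\big|\,|\tau|x-\tau y|y|\,\big|+x^2+(2-|\tau|)y^2.$$
Since $2-|\tau|\ge|\tau|$, this is the maximum of two convex functions. For $z\in\C^2$ put
$$\psi_s(z)=\eta_s(\Re z)+|\Im z|+|\Im z|^2,\qquad\phi=\psi^*.$$
Both $\psi$ and $\phi$ are continuous and satisfy \eqref{growth} with $p=2$.

Fix a real $y\ne0$ and let $z_0=(0,y)$. Near this point $\eta_s$ is smooth, and its gradient at $z_0$ is $(-\tau\sgn y,4y)$. So equality holds in $\phi_s(w)\ge\Re(z_0\cdot w)-\psi_s(z_0)$ exactly when
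\begin{equation}\label{subdiff}
\Re w=(-\tau\sgn y,\,4y)\qquad\text{and}\qquad|\Im w|\le1.
\end{equation}
Among all $f\in\vec H^2$ with $f(0)=(0,4y)$, the integral of $\Re(z_0\cdot f)-\psi_s(z_0)$ is constant. Exactly one of these maps has boundary values satisfying \eqref{subdiff}, namely
$$F(t)=(-t\sgn y,\,4y).$$
So $F$ is the only minimizer of $\int\phi(s,f(s))\,d\sigma$. By Theorem~\ref{thm2} it is the only harmonic disc with $F(0)=(0,4y)$. These discs have different limits as $y\to0^+$ and as $y\to0^-$.

\medskip
(iii) For $s=e^{i\theta}$ with $0<|\theta|\le\pi$, put $\ell=3+\log(\pi/|\theta|)$ and $\kappa=\ell\log^2\ell$. Then $\exp(\kappa^\alpha)\in L^1$ for every $\alpha<1$. Let
$$\phi_s(w)=\frac{|\theta|}2\Big(\kappa(\Re w)^2+\frac{(\Im w)^2}\kappa\Big),\qquad\text{so that}\qquad\phi_s^*(z)=\frac1{2|\theta|}\Big(\frac{(\Re z)^2}\kappa+\kappa(\Im z)^2\Big).$$
The distortion is at most $\kappa$. Both families satisfy \eqref{S} with $a=1/2$, and with $\rho^2=|\theta|/\kappa$ and $\rho^2=1/(|\theta|\kappa)$ respectively.

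The function $f(t)=(1+t)/(1-t)$ lies in $N^+$, and its boundary values $i\cot(\theta/2)$ have modulus at most $2/|\theta|$. Testing $[\phi]$ with $f$ and $[\phi^*]$ with the constant $1$, we find
$$[\phi](0,1)+[\phi^*](0,1)\le\frac52\int_{\pD}\frac{d\sigma}{|\theta|\kappa}=\frac5{2\pi\log3}<1.$$
Hence $[\phi^*](0,1)<1-[\phi](0,1)\le[\phi]^*(0,1)$.
\end{proof}

\section{Interpolation in infinite dimensions}\label{sec_inf}

Let $Z$ be a separable complex Banach space and $W$ its dual, with pairing $z\cdot w$. Let $N^+(W)$ be the class of quotients of bounded holomorphic maps $\D\to W$ by bounded outer functions. Its elements have weak-$*$ radial limits a.e. We define $[\phi]$ as before, using this class.

\begin{mainthm}\label{thm7}
Let $\phi_s:W\to\R\cup\{+\infty\}$, $s\in\pD$, be convex, weak-$*$ lower semicontinuous and not identically $+\infty$. Suppose that $\phi^*$ is measurable on $\pD\times Z$, and that \eqref{S} holds for the norm of $W$. Then $\{[\phi]<\infty\}$ is a disjoint union of graphs of maps $F\in N^+(W)$ satisfying \eqref{poisson}.
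\end{mainthm}

\begin{proof}
As in \eqref{gauge}, we may assume that $\phi_s(w)\ge\|w\|$. The epigraph of $\phi_s^*$ then has nonempty interior, so in $\phi_s=\phi_s^{**}$ the supremum can be taken over the points of this epigraph that lie in a fixed countable dense subset of $Z\times\R$. In particular, $\phi(s,f(s))$ is measurable for $f\in N^+(W)$.

Define $u=\sup L_{g,b}$ over the pairs satisfying \eqref{adm} for which $g$ is bounded, holomorphic, and takes values in a finite-dimensional subspace of $Z$. As before, $u=\sup_jL_j$ for a sequence of such pairs. Choose a countable dense $\mathbb Q[i]$-subspace $Z_0\subset Z$ whose complex span contains the range of every $g_j$. Add to the sequence the functions $\Re(z\cdot w)$ with $z\in Z_0$ and $\|z\|\le1$, and take $L_0=0$. Lemmas~\ref{minimax} and \ref{peak} hold with the same proofs, with $Z_0\times\mathbb Q$ in place of the rational points.

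In the proof of Lemma~\ref{central}, omit Step 1, and let $f_k\to F$ mean that $z\cdot f_k\to z\cdot F$ locally uniformly for each $z\in Z_0$. In Step 2, Harnack's inequality and a diagonal argument give a subsequence along which $h_k\to h$ and $z\cdot f_k\to F_z$ for all $z\in Z_0$. The function $F_z$ is $\mathbb Q[i]$-linear in $z$, and $\Re F_z\le h$ for $\|z\|\le1$. Hence $F_z=z\cdot F$ for a holomorphic map $F:\D\to W$ with $\|F\|\le h$. By the choice of $Z_0$ we have $g_j\cdot f_k\to g_j\cdot F$ for all $j$. The rest of Step 2, the selection in Step 3, and Step 4 are unchanged. So $u$ has a foliation.

If $F$ is a leaf and $H$ is holomorphic with $\Re H=u(\cdot,F)$, then $F/(1+H)$ is bounded and $1/(1+H)$ is bounded and outer. Hence $F\in N^+(W)$. Inequality \eqref{liminf} holds for bounded, weak-$*$ convergent $w_r$, because $g_r(rs)\to z$ in norm. It applies to $w_r=F(rs)$ for a.e. $s$, since $\|F\|\le u(\cdot,F)$ and the right side has finite radial limits a.e. As before, this gives $u(\cdot,F)\ge P[\phi(s,F(s))]$.

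Finally, if $f\in N^+(W)$ and $\phi(\cdot,f)\in L^1$, then $g\cdot f\in N^+\cap L^1=H^1$ for each of our test maps $g$. Hence $u\le[\phi]$. It follows that $u=[\phi]$, and that the leaves satisfy \eqref{poisson}.
\end{proof}

\end{document}
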